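\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fy}{\mathfrak{y}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fr}{\mathfrak{r}}
\newcommand{\sll}{\mathfrak{sl}}
\newcommand{\bE}{\mathbf{E}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\AD}{AD}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Rad}{Rad}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}

\newtheorem*{main}{Main Theorem}
\newtheorem{lm}{Lemma}[section]
\newtheorem{thq}[lm]{Theorem}
\theoremstyle{definition}
\newtheorem{df}[lm]{Definition}

\title[Height of the automorphism tower]{On the Height of the Automorphism Tower\\ of Free Nilpotent Groups}
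\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the height of the automorphism tower of the free nilpotent group of rank $n\ge2$ and class $d\ge2$. The main theorem of Kassabov's thesis asserts that this height is always finite. We correct and sharpen that statement.

The height is $1$ exactly when $d\le n$ and $(n,d)\ne(3,2)$, and it equals $\omega$ when $d=n+1$. It is finite whenever $n\nmid d-1$, and infinite whenever $d\equiv n+1\pmod{2n}$. The finite heights are unbounded, already in rank $3$. For $d\le n(n-1)$ the height is $\omega$ if $d\equiv n+1\pmod{2n}$ and is finite otherwise.
\end{abstract}

\maketitle

\section*{Introduction}

\subsection*{General}

The automorphism tower of a group $G$ is given by $\Aut^0G=G$ and $\Aut^{\alpha+1}G=\Aut(\Aut^\alpha G)$, with direct limits at limit ordinals. Its \emph{height} is the least $\alpha$ for which $\Aut^\alpha G$ is complete, that is, has trivial center and no outer automorphisms. The height is finite for finite centerless groups (Wielandt~\cite{Wielandt}), and it exists for all groups (Thomas~\cite{Thomas}, Hamkins~\cite{Hamkins}). For the infinite dihedral group it is $\omega+1$ (Hulse~\cite{Hulse}).

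Let $\Gamma(n,d)$ be the free nilpotent group of rank $n$ and class $d$, and let $\tau(n,d)$ be the height of its tower. Baumslag expected these towers to be short. Dyer and Formanek~\cite{DF} proved that $\tau(n,2)=1$ for $n\ge2$, $n\neq3$, and that $\tau(3,2)=2$. Tolstykh~\cite{Tolstykh} obtained height $1$ in infinite rank. For general $n$ and $d$ the reference is Kassabov's thesis~\cite{Kassabov}. Its main theorem says that $\tau(n,d)$ is always finite, and gives at most three steps when $d$ is small compared with $n$.

We show that the behavior of the tower depends on the arithmetic of $(d-1)/n$. Two parts of the result use Kassabov's function $h(n)$, recalled in Definition~\ref{df:n}. It satisfies $h(n)\ge n(n-1)$ and $h(2)\ge4$.

\begin{main}
Let $n\ge2$ and $d\ge2$.
\begin{enumerate}
\item[(a)] $\tau(n,d)=1$ if and only if $d\le n$ and $(n,d)\ne(3,2)$.
\item[(b)] If $(d-1)/n$ is not an integer, then $\tau(n,d)$ is finite.
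\item[(c)] If $(d-1)/n$ is an odd integer, then $\tau(n,d)\ge\omega$, with equality if $d\le h(n)$. In particular $\tau(n,n+1)=\omega$ for every $n$.
\item[(d)] If $(d-1)/n$ is an even integer and $\Aut\Gamma(n,d)$ has finite abelianization, then $\tau(n,d)$ is finite. The abelianization is finite if $d\le h(n)$.
\item[(e)] If $d-1$ and $n$ have the same $2$-adic valuation, then $\tau(n,d)\ge\log_2d-C_n$, where $C_n$ depends only on $n$. Hence the finite heights are unbounded in every rank which is not a power of $2$.
\end{enumerate}
\end{main}

By (c), the main theorem of~\cite{Kassabov} is false as stated. In Section 4.4 of that work, the outer automorphisms of a lattice are sought among the outer automorphisms of the ambient Lie group. This misses the elements of the Lie group which normalize the lattice without lying in it. In $\Gamma(2,3)$, for example, let $z$ be conjugation by the commutator of the two generators. Each step of the tower adds a new $2$-power root of $z$, by the mechanism Hulse found in the dihedral group. The conclusions of (b) and (d) are asserted in~\cite{Kassabov}, but for the same reason they need a new proof.

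We do not use the results of~\cite{Kassabov}, but we do use its framework. This includes the passage to algebraic groups, which goes back to~\cite{GP}, and the ideal generated by the nontrivial $\sll_n$-modules, which goes back to Chevalley~\cite{Chevalley}. The idea of controlling a tower by the last term of a lower central series comes from the work of Wielandt and Schenkman~\cite{Wielandt,Schenkman}.

The theorem falls short of a full classification, because we could not remove the extra hypotheses in (c) and (d). For $n\ge3$ they always hold if $h(n)=\infty$, as conjectured in~\cite[Section 1.5]{Kassabov}. The case $n=2$, $d\equiv1\pmod4$ is left open.

\subsection*{Structure of the manuscript}

Section~1 contains the computations in free Lie algebras. In Section~2 we construct a normal subgroup $P$ of the automorphism group and study $\Aut P$. In Section~3 we prove that $P$ stays normal in the whole tower (Theorem~\ref{th:normal}) and deduce the Main Theorem.

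The case $d=2$ is covered by~\cite{DF}. From now on $\Gamma=\Gamma(n,d)$ and $k=d-1\ge2$.

\section{Free Nilpotent Lie Algebras}

Here we collect what we need about derivations. The lower bounds for the height will come from Lemma~\ref{lm:dickson}, which produces invariants modulo large powers of $2$.

\subsection{Derivations}

Let $V=\Q^n$ have basis $x_1,\dots,x_n$, and let $L=\bigoplus L_j$ be the free Lie algebra on $V$, viewed inside the tensor algebra. The derivations of degree $j$ form the $\GL_n$-module $D_j=\Hom(V,L_{j+1})$. The usual integral forms are denoted by $L_j(\Z)$ and $D_j(\Z)$. The derivations of positive degree of $L/L_{>d}$ form the nilpotent Lie algebra
$$
\fu=D_1\oplus\dots\oplus D_k .
$$
We write $f\partial_i$ for the derivation which sends $x_i$ to $f$ and kills the other generators. We extend $\ad$ multiplicatively to the tensor algebra. For a tensor $u$, the derivation $\AD_u$ is given by $x\mapsto\ad(u)x$ for $x\in V$.

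For $f\in L$ we have
\begin{equation}\label{eq:inner}
[\delta,\ad f]=\ad\delta(f).
\end{equation}
Thus an element of $D_j$ with $j<k$ is determined by its brackets with $\ad V$, and the centralizer of $\ad V$ in $\fu$ is $D_k$.

By a theorem of Klyachko~\cite{Klyachko}, if $\lambda$ is a partition of $j\ge3$ with at most $n$ parts, then the corresponding simple module occurs in $L_j$ unless $\lambda$ is $(j)$, $(1^j)$, $(2^2)$ or $(2^3)$. Let $\fc$ be the space of $\sll_n$-invariants in $D_k$. It is zero if $n\nmid k$. If $k=mn$ it is nonzero, because $(m+1,m^{n-1})$ occurs in $L_{k+1}$, and $\GL_n$ acts on it by $\det^m$.

\begin{df}\label{df:n}
Let $\fn=\bigoplus\fn_j$ be the subalgebra of $\fu$ generated by $[\sll_n,\fu]$, and put $\fy=\fn_k\cap[\fn,\fn]$. Let $h(n)\le\infty$ be the least degree of a nonzero $\sll_n$-invariant in the abelianization of $\bigoplus_{j\ge1}D_j$.
\end{df}

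The invariants of $\fu$ normalize $[\sll_n,\fu]$, so $\fn$ is an ideal. It is the smallest $\sll_n$-invariant ideal with trivial action on the quotient, and the algebra $\fp=\sll_n\ltimes\fn$ is perfect. We have $D_1\subset\fn$, and hence $\ad L_k\subset\fy$. If $d\le h(n)$, then $\fn=\fu$ and $\fc\subset\fy$.

\subsection{Generators of the algebra $\fu$}

The next two lemmas are essentially special cases of~\cite[Theorem 1.4.11]{Kassabov}; see also~\cite{MSS}. We include short proofs.

\begin{lm}\label{lm:h}
We have $h(n)\ge n(n-1)$ and $h(2)\ge4$. In particular $h(n)\ge n+1$.
\end{lm}

\begin{proof}
Invariants occur only in degrees divisible by $n$. For $n=2$ we have $D_2=S^2V\oplus\ad L_2$, and the second summand consists of commutators. Thus $h(2)\ge4$.

Let $k=mn$ with $1\le m\le n-2$, and let $\phi$ be an $\SL_n$-invariant functional on $D_k$ which kills commutators. Put $x=x_n$ and $\psi(f)=\phi(f\partial_n)$, with $\psi=0$ outside $L_{k+1}$. Then $\psi$ is supported in multidegree $(m,\dots,m,m+1)$. Let $K$ be the subalgebra generated by $x_1,\dots,x_{n-1}$. If $\delta$ is a derivation of $K$ with traceless linear part, extended by $\delta(x)=0$, then $[\delta,f\partial_n]=\delta(f)\partial_n$, so $\psi\circ\delta=0$. Therefore the polynomial function
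$$
(g_1,\dots,g_m)\mapsto\psi\big(\ad x\;e^{\ad g_1}\,\ad x\;e^{\ad g_2}\cdots\ad x\;e^{\ad g_m}(x)\big)
$$
on $(K/K_{>k})^m$ is invariant under the automorphisms of $K/K_{>k}$ whose linear part has determinant $1$. Since $m<n-1$, these act transitively on the tuples with independent linear parts. So the function is constant, and its value at the origin is $0$.

The elements $e^g$ span the truncated enveloping algebra of $K$. Also, every Lie monomial involving $x$ has the form $\ad(u)x$ for some tensor $u$. It follows that $\psi([x,L])=0$. As $\psi$ is invariant under $x\mapsto x+x_i$ for $i<n$, we get $\psi([V,L])=0$. Hence $\psi=0$, and by symmetry $\phi=0$.
\end{proof}

Let $S\subset D_k$ be the span of the derivations $\AD_{v^k}$, $v\in V$. It is isomorphic to $S^kV$. It has multiplicity one in $D_k$, since $(k,1)$ occurs once in $L_{k+1}$ and $(k+1)$ does not occur.

\begin{lm}\label{lm:trace}
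Let $k<n$. Put $\delta_0=\ad(x_1\cdots x_k)x_n\,\partial_n$ and $s_0=\sum_{\sigma}\AD_{x_{\sigma(1)}\cdots x_{\sigma(k)}}\in S$, where $\sigma$ runs over the permutations of $1,\dots,k$. Then $D_k=S+\fy$ and
$$
(n-1)\,k!\,\delta_0\equiv s_0\pmod{\fy}.
$$
\end{lm}

\begin{proof}
Here $n\ge3$ and $\fn=\fu$. Since $k+1\le n$, the module $D_k$ is generated by the elements $f\partial_j$, where $f=[x_a,f']$ is a monomial in distinct letters. If $x_j$ does not occur in $f$, then $f\partial_j=[f'\partial_i,[x_a,x_i]\partial_j]\in\fy$ for any $i\ne a,j$. Otherwise $f\partial_j$ is a combination of images of $\delta_0$ under permutations of the letters. So it is enough to prove the congruence.

Bracketing $[x_a,x_b]\partial_a$ with $\ad(u'x_au'')x_n\,\partial_n$ shows that the class of $\delta_0$ modulo $\fy$ does not depend on the order of $x_1,\dots,x_k$. For distinct indices $1,i,j$ we have
$$
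\big[\ad(x_1^{k-1})x_i\,\partial_j,\;[x_1,x_j]\partial_i\big]=\ad(x_1^k)x_i\,\partial_i-\ad(x_1^k)x_j\,\partial_j .
$$
Thus $(n-1)\ad(v^k)x_n\,\partial_n\equiv\AD_{v^k}$ for $v=x_1$, and hence for all $v$ in the span of $x_1,\dots,x_{n-1}$. Polarization gives the result.
\end{proof}

\subsection{Invariants modulo prime powers}

\begin{lm}\label{lm:modp}
\textup{(i)} If $1\le j<n$ and $p$ is prime, then $D_j(\Z)\otimes\F_p$ has no nonzero $\GL_n(\Z)$-invariants.

\textup{(ii)} If $j>n$, then $D_j(\Z)\otimes\F_2$ has a nonzero $\GL_n(\Z)$-invariant.
\end{lm}

\begin{proof}
(i) Let $\delta$ be invariant, and write $f=\delta(x_1)=\sum f_ww$ in the tensor algebra over $\F_p$. Suppose that a word $w$ contains a letter $x_i$ with $i\ne1$ and omits $x_l$. Replace one occurrence of $x_i$ by $x_l$ to get $w'$. The substitution $x_i\mapsto x_i+x_l$ fixes $f$ and turns the coefficient of $w'$ into $f_{w'}+f_w$. Hence $f_w=0$.

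The word $x_1^{j+1}$ does not occur in a Lie element. Since $j+1\le n$, every word of $f$ therefore contains each letter exactly once. The same holds for $\delta(x_2)$. But $\delta(x_2)=tf-f$, where $t$ is the substitution $x_1\mapsto x_1+x_2$, and no word of $tf-f$ contains $x_1$. So $\delta(x_2)=0$, and then $\delta=0$.

(ii) The element $z=\sum_{v\in\F_2^n}\AD_{v^j}$ is invariant, and $z(x_1)=\sum_a\binom ja\sum_vv^ax_1v^{j-a}$. The sum over $v$ of a monomial in the coordinates of $v$ is $1$ if the monomial involves every coordinate. Take a word of length $j+1$ which contains all letters and has $x_1$ exactly in the positions $T\subset\{0,\dots,j\}$, where $|T|$ is $2$ or $3$. Such a word exists for every such $T$, since $j+1\ge n+2$. Its coefficient in $z(x_1)$ is $\sum_{a\in T}\binom ja$. If some $\binom ja$ is even, take $T=\{0,a\}$. Otherwise take any three positions. In both cases the coefficient is $1$.
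\end{proof}

\begin{lm}\label{lm:dickson}
There is a constant $c_n$ with the following property. Suppose that $k$ and $n$ have the same $2$-adic valuation and that $k\ge c_n2^j$, where $j\ge1$. Then some $w\in L_k(\Z)\setminus2L_k(\Z)$ satisfies $gw\equiv\det(g)w\pmod{2^j}$ for all $g\in\GL_n(\Z)$.
\end{lm}

\begin{proof}
The Dickson invariants of $\GL_n(\F_2)$ form a regular sequence in $\F_2[x_1,\dots,x_n]$, with degrees $2^n-2^i$ for $0\le i<n$; see~\cite{Dickson}. Let $q_i$ be homogeneous integral lifts of them. Then each $q_i^{2^j}$ is $\GL_n(\Z)$-invariant modulo $2^j$. The degrees of the $q_i$ have no common factor, and $\gcd(2^j,2n)$ divides $k+n$. So we can choose $1\le a_i\le2n$ such that
$$
s:=2^j\sum a_i\deg q_i-n\equiv k\pmod{2n}.
$$
Put $\Lambda=\Z/2^j$ and $B=\Lambda[x_1,\dots,x_n]/(q_i^{2^ja_i})_i$. This is a complete intersection which is free over $\Lambda$, and its top component $B_s$ has rank one. Compute $\mathrm{Tor}_n(B,\Lambda)$ over the polynomial ring using the Koszul complex of $B$, and again using that of $\Lambda$. The first gives a trivial $\GL_n(\Z)$-module and the second gives $\{b\in B: x_ib=0\text{ for all }i\}\otimes\det$. Thus $\GL_n(\Z)$ acts on $B_s$ by $\det$.

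The natural surjection $(\Z^n)^{\otimes s}\to B_s\cong\Lambda$ is the standard scalar product with some integral tensor $u$. Since $\GL_n(\Z)$ is closed under transposition, we get $gu\equiv\det(g)u\pmod{2^j}$ and $u\not\equiv0\pmod2$.

If $c_n$ is large, then $k-s=2nt>s$ with $t\ge2$. By Klyachko's theorem there is a $\GL_n(\Z)$-invariant $f\in L_{2nt}(\Z)$, and we may assume that it is nonzero modulo $2$. Put $w=\ad(u)f$. It remains to check that $w$ is nonzero modulo $2$, for which we use an argument from the theory of one-relator Lie algebras (compare~\cite{Labute}).

In the tensor algebra $\mathcal T$ over $\F_2$, write each $b$ without constant term as $\sum b^{(i)}x_i$. Then $[x,b]^{(i)}\equiv xb^{(i)}$ modulo the two-sided ideal $(f)$ whenever $b\in(f)$ and $x$ is a letter. Hence $w^{(i)}\equiv uf^{(i)}$. Choose $i$ with $f^{(i)}\ne0$. Both $u$ and $f^{(i)}$ have degree less than $\deg f$, so they are nonzero in $\mathcal T/(f)$. This ring is the enveloping algebra of a Lie algebra, and so it is a domain. Therefore $w\ne0$ in $\mathcal T$.
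\end{proof}

\section{Automorphism Group of a Free Nilpotent Group}

In this section we define the subgroup $P$, a discrete analog of the algebra $\fp$, and describe its automorphisms. We write $\Rad G$ for the largest locally nilpotent normal subgroup of a group $G$. It contains every ascendant abelian subgroup~\cite[Section 12.1]{Robinson}. We often use the fact that a normal subgroup of $\GL_n(\Z)$ either lies in $\{\pm1\}$ or has Zariski closure containing $\SL_n$. In particular $\Rad\PGL_n(\Z)=1$.

\subsection{The subgroup $P$}

Let $U=\exp\fu$ and $N=\exp\fn$. Through its action on the Malcev completion of $\Gamma$, the group $\Aut\Gamma$ embeds in $U\rtimes\GL_n(\Z)$. It maps onto $\GL_n(\Z)$ and meets $U$ in a lattice whose graded pieces are the groups $D_j(\Z)$. Its center is $\Aut\Gamma\cap\exp\fc$ if $2n\mid k$, and is trivial otherwise~\cite{Formanek}.

\begin{lm}\label{lm:normal}
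If $R$ is a nonsolvable normal subgroup of $\Aut\Gamma$, then the Lie algebra $\fr$ of $R\cap U$ contains $\fn$. In particular, $\Aut\Gamma$ has finite abelianization if $d\le h(n)$.
\end{lm}

\begin{proof}
By Zariski density, $\fr$ is an $\sll_n$-invariant ideal. The group $R$ acts trivially on $\fu/\fr$, hence on the graded pieces of this quotient. There it acts through its image in $\GL_n(\Z)$, whose closure contains $\SL_n$. So $\sll_n$ acts trivially on $\fu/\fr$. For the last statement, take $R$ to be the commutator subgroup.
\end{proof}

Let $A$ be the quotient of $\Aut\Gamma$ by its center, so that $A=\Aut\Gamma$ unless $2n\mid k$. \emph{If $2n\mid k$, then from now on $\fu$, $\fn$, $U$ and $N$ denote the images of these objects modulo $\fc$.} In all cases $A$ is a subgroup of $\hat A=U\rtimes\GL_n(\Z)$, and Lemma~\ref{lm:normal} holds for $A$. We have $\Rad A=A\cap U$, because $\Rad A$ acts unipotently on $D_1$ and $\GL_n(\Z)$ has no nontrivial unipotent normal subgroup.

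Let $A^+$ be the preimage of $\SL_n(\Z)$ in $A$, and let $\Delta$ be the commutator subgroup of $\SL_n(\Z)$. The group $\SL_n(\Z)/\Delta$ is generated by an elementary matrix $e$; it is trivial for $n\ge3$ and has order $12$ for $n=2$. Consequently $[\Delta,\SL_n(\Z)]=\Delta$. The preimage $J$ of $\langle e\rangle$ in $A$ is unipotent, so it is nilpotent of some class $c$.

\begin{df}
Let $P=\gamma_{c+1}(A^+)$ be the $(c+1)$-st term of the lower central series of $A^+$, and let $F=P\cap U=\Rad P$.
\end{df}

\begin{lm}\label{lm:P}
The group $P$ is the smallest normal subgroup of $A$ with image $\Delta$. The group $F$ is a lattice in $N$, and $\hat P:=NP$ equals $N\rtimes\Delta=\gamma_{c+1}(U\rtimes\SL_n(\Z))$.
\end{lm}

\begin{proof}
The image of $P$ is $\Delta$. If $R$ is normal with image $\Delta$, then $A^+=RJ$. So $A^+/R$ has class at most $c$, and $P\le R$.

The group $U/N\times\SL_n(\Z)/\Delta$ has class at most $c$. Hence $\gamma_{c+1}(U\rtimes\SL_n(\Z))$, which contains $P$, lies in $N\rtimes\Delta$. It contains $\Delta$ and $[N,\Delta]=N$, so it equals $N\rtimes\Delta$. Finally, $F$ is a lattice in $N$ by Lemma~\ref{lm:normal}.
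\end{proof}

\begin{lm}\label{lm:cent}
The centralizer in $\hat A$ of a subgroup of finite index in $P$ is $\exp\fc$ if $k/n$ is an odd integer, and is trivial otherwise. The centralizer of $A$ in $\hat A$ is always trivial.
\end{lm}

\begin{proof}
By Zariski density, a centralizing element acts trivially on $\fp$. In particular it acts trivially on $\ad V$, so it equals $\exp\delta$ with $[\delta,\fp]=0$. If $2n\nmid k$, then $\delta\in\fc$ by~\eqref{eq:inner}. If $2n\mid k$, lift $\delta$ to the original algebra. There $[\delta,\fp]$ lies in the central ideal $\fc$, so $\delta$ commutes with $[\fp,\fp]=\fp$, and again $\delta\in\fc$. If $k/n$ is odd, the elements of determinant $-1$ invert $\exp\fc$, which gives the last statement.
\end{proof}

\subsection{Automorphisms of $P$}

Every automorphism of $P$ preserves $F$, and so acts on $\fn$.

\begin{lm}\label{lm:pi}
\textup{(i)} Every automorphism of $\fn$ preserves $\fn_{\ge2}$. If $2n\nmid k$, it preserves all the ideals $\fn_{\ge j}$.

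\textup{(ii)} The only $\Delta$-submodule of dimension $n$ in $\fn/\fn_{\ge2}=D_1$ is $\ad V$. The action on it defines a homomorphism $\pi:\Aut P\to\GL_n(\Z)$, which agrees on $A$ with the natural projection.

\textup{(iii)} Every $\varphi\in\Aut P$ acts on $\ad L_k$ as $\pi(\varphi)$. If $2n\nmid k$, it also acts as $\pi(\varphi)$ on $\fn_{\ge j}/\fn_{>j}$ for $j<k$, and on $\fy$.
\end{lm}

\begin{proof}
(i) If $2n\nmid k$, the degree filtration is the upper central series, by~\eqref{eq:inner}. Let $2n\mid k$. The $(k-1)$-st center is a graded $\GL_n$-submodule containing $\fn_{\ge2}$. If it met $D_1$, then by~\eqref{eq:inner} the $(k-2)$-nd center would contain the simple module $\ad L_2$. The image of $\ad L_k$ in $\fn$ would then vanish. This is impossible, since $k\ge4$ and so $L_k$ is not a trivial $\sll_n$-module.

(ii) The module $D_1=V^*\otimes\bigwedge^2V$ equals $\ad V$ if $n=2$. Otherwise it is the sum of $\ad V$ and a simple module of larger dimension. The image of $F$ meets $\ad V$ in a $\GL_n(\Z)$-invariant lattice. Such a lattice is a multiple of $\Z^n$, so $\pi(\varphi)\in\GL_n(\Z)$.

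(iii) The space $\ad L_k$ is spanned by $k$-fold brackets of elements of $\ad V$, and these brackets depend only on classes modulo $\fn_{\ge2}$. If $2n\nmid k$, the automorphism induced by $\varphi$ on the associated graded algebra agrees with $\pi(\varphi)$ on all $\ad L_j$. By~\eqref{eq:inner} it agrees with $\pi(\varphi)$ in all degrees $j<k$, and hence on $\fy$.
\end{proof}

\subsection{Arithmetic groups}\label{sec:arith}

We use three standard facts. Arithmetic groups are finitely generated. The image of an arithmetic group under a surjective $\Q$-homomorphism is arithmetic~\cite[Chapter 4]{PR}. If $M$ is a finitely generated torsion-free nilpotent group with Malcev completion $\hat M$, then $M$ and $\Aut M$ are arithmetic in $\hat M$ and $\Aut\hat M$~\cite[Chapter 6]{Segal}.

Let $Q$ be $P$ or $\Aut\Gamma$, and put $M=\Rad Q$ and $\hat Q=\hat MQ$. Choose generators $s_1,\dots,s_r$ of $Q$. An automorphism $\varphi$ of $\hat Q$ which preserves $\hat M$ and is trivial on $\hat Q/\hat M$ is determined by
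$$
\big((s_i^{-1}\varphi(s_i))_i,\ \varphi|_{\hat M}\big)\in\hat M^r\rtimes\Aut\hat M .
$$
A tuple arises in this way exactly when it respects the relations of $\hat Q$, and these are polynomial conditions over $\Q$. So these automorphisms are the rational points of a linear algebraic group $\bE(Q)$. Those which preserve $Q$ form the arithmetic subgroup
$$
E(Q)=\bE(Q)\cap(M^r\rtimes\Aut M).
$$
For fixed $q$, the map $\varphi\mapsto q^{-1}\varphi(q)$ is polynomial. Hence $A$ acts on $\bE(P)$ by $\Q$-automorphisms, and by Lemma~\ref{lm:P} there is a natural $\Q$-homomorphism $\rho:\bE(\Aut\Gamma)\to\bE(P)$.

Put $E=E(P)$. An automorphism $\varphi$ of $P$ acts on $P/F=\Delta$ as conjugation by $\pi(\varphi)$, so $E=\pi^{-1}(\pm1)$. A bar will denote Zariski closure in $\bE(P)$.

\begin{df}
A subgroup $H\le E$ is \emph{full} if it has finite index in $E\cap\overline H$.
\end{df}

\begin{lm}\label{lm:chain}
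Every ascending sequence of full subgroups $H_i$ is eventually constant.
\end{lm}

\begin{proof}
We may assume that all $\overline{H_i}$ have the same identity component $\mathbf H$. The groups $H_i\cap\mathbf H$ have finite index in $E\cap\mathbf H$, so they stabilize. The quotients $H_i/(H_i\cap\mathbf H)$ are finite groups of rational points of a fixed linear algebraic group, namely the normalizer of $\mathbf H$ modulo $\mathbf H$. Their orders are bounded, by Minkowski's theorem.
\end{proof}

\section{Automorphism Tower of Free Nilpotent Groups}

We now prove the Main Theorem. \emph{Until Section~\ref{sec:one}, if $2n\mid k$ we assume that $\Aut\Gamma$ has finite abelianization.}

\subsection{A normal subgroup of the whole tower}

Put $G_1=A$, and $G_\alpha=\Aut^\alpha\Gamma$ for $\alpha\ge2$. An automorphism of $\Aut\Gamma$ which commutes with all inner ones differs from the identity by a homomorphism to the center. The center is torsion-free, so under our assumption there is no nontrivial such homomorphism. Therefore each $G_\alpha$ is a normal subgroup of $G_{\alpha+1}$ with trivial centralizer, and the limit terms are unions.

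\begin{lm}\label{lm:meet}
The centralizer of $A$ in $G_\alpha$ is trivial. Every nontrivial subgroup $X\le G_\alpha$ normalized by $A$ meets $A$ nontrivially.
\end{lm}

\begin{proof}
Assume the first claim for $G_\alpha$, and let $x\in G_{\alpha+1}$ centralize $A$. If $x$ centralizes $G_\beta$ with $\beta<\alpha$, then $[x,G_{\beta+1}]$ lies in $G_\alpha$ and centralizes $G_\beta$, so it is trivial. By induction $x$ centralizes $G_\alpha$, and $x=1$.

For the second claim, take the least $\beta$ with $X\cap G_\beta\ne1$. If $\beta>1$, then $\beta=\gamma+1$ and $[X\cap G_\beta,A]\le X\cap G_\gamma=1$, contrary to the first claim.
\end{proof}

\begin{thq}\label{th:normal}
The group $P$ is characteristic in every $G_\alpha$.
\end{thq}

\begin{proof}
By induction we may assume that $P$ is normal in $G=G_\alpha$. Then $\pi$ is defined on $G$. Let $\theta\in\Aut G$, and put $P'=\theta(P)$, $\pi'=\pi\theta^{-1}$ and $R=P\cap P'$. It is enough to prove that $P\le P'$, since the same will hold for $\theta^{-1}$.

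\emph{Step 1: $R$ is not solvable.} Suppose that it is. Then $[\pi'(P),\Delta]=\pi'([P,P'])$ lies in the solvable normal subgroup $\pi'(R)$, hence in $\{\pm1\}$. It follows that $\pi'(P)\le\{\pm1\}$. Since $A/P$ is solvable, the image of $\pi'(A)$ in $\PGL_n(\Z)$ is a solvable ascendant subgroup. So it is trivial.

Let $Y=F\cap\exp(\ad L_k)$, a nontrivial free abelian group. By Lemma~\ref{lm:pi}, $G$ acts on $\theta(Y)$ through $\pi'$, so $A$ acts on it by signs. Lemma~\ref{lm:meet}, applied to cyclic subgroups, shows that $\theta(Y)\cap A$ has finite index in $\theta(Y)$. By Lemma~\ref{lm:cent}, $k/n$ is an odd integer and the rank of $Y$ is at most $\dim\fc$. Thus $\dim L_k\le\dim\fc$. On the other hand
$$
n\dim\fc\le\dim L_{k+1}\le n\dim L_k .
$$
The first inequality is strict unless $n=k=2$, because $L_{k+1}$ contains the simple module of highest weight $(k,1)$, which is otherwise not isomorphic to $V$ over $\sll_n$. This is a contradiction unless $n=k=2$.

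If $n=k=2$, use instead $Y=F\cap\exp S$, which has rank $3$. The module $S$ has multiplicity one in the center of $\fn$, so $Y$ is characteristic in $P$ and $\pi^{-1}(\pm1)$ acts on it by signs. The same argument gives $3\le\dim\fc=1$, which is absurd.

\emph{Step 2: $\pi(P')=\Delta$.} By Lemma~\ref{lm:normal}, $R\cap F$ has finite index in $F$. It is a nilpotent normal subgroup of $P'$, so it lies in $\theta(F)$. Comparing Hirsch lengths, we see that $F$ and $\theta(F)$ are commensurable. Hence $\theta$ induces an automorphism of $\fn$ which conjugates the action of each $g\in G$ to that of $\theta(g)$. By Lemma~\ref{lm:pi}, this automorphism acts on $D_1$ and preserves $\ad V$. If $t$ is its action on $\ad V$, then $\pi(\theta(g))=t\pi(g)t^{-1}$. So $t$ normalizes $\GL_n(\Z)$, hence also $\SL_n(\Z)$ and $\Delta$.

\emph{Step 3: $P\le P'$.} Take the least $\beta$ with $\pi(P'\cap G_\beta)=\Delta$. It is not a limit ordinal, because $\Delta$ is finitely generated. If $\beta=\gamma+1>1$, then the subgroup $[P'\cap G_\beta,A^+]$ of $P'\cap G_\gamma$ has image $[\Delta,\SL_n(\Z)]=\Delta$, contrary to the choice of $\beta$. So $\beta=1$, and Lemma~\ref{lm:P} gives $P\le P'\cap A$.
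\end{proof}

\subsection{Towers of finite height}

\begin{thq}\label{th:finite}
Suppose that $n\nmid k$, or that $2n\mid k$ and $\Aut\Gamma$ has finite abelianization. Then $\tau(n,d)$ is finite.
\end{thq}

\begin{proof}
By Lemmas~\ref{lm:cent} and~\ref{lm:meet}, $P$ has trivial centralizer in every $G_i$. By Theorem~\ref{th:normal} the tower therefore embeds in $\Aut P$, and for $i\ge2$ the group $G_{i+1}$ is the normalizer of $G_i$ in $\Aut P$. Put $H_i=G_i\cap E$. Since $\pi(A)=\GL_n(\Z)$, we have $G_i=H_iA$. By Lemma~\ref{lm:chain} it suffices to show that $H_i$ is full for all $i\ge2$.

The group $H_2=\rho(E(\Aut\Gamma))$ is the image of an arithmetic group, so it is full. Suppose that $H_i$ is full. Let $\mathbf M$ be the closed subgroup of those $x\in\bE(P)$ which normalize $\overline{H_i}$ and satisfy $[x,a]\in\overline{H_i}$ for all $a\in A$. Then $H_{i+1}\le E\cap\mathbf M$.

The group $E\cap\mathbf M$ normalizes $G^*=(E\cap\overline{H_i})A$. This group is finitely generated and contains $G_i$ with finite index, so it has only finitely many subgroups of that index. Hence the normalizer of $G_i$ in $E\cap\mathbf M$, which is $H_{i+1}$, has finite index in $E\cap\mathbf M$. Thus $H_{i+1}$ is full.
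\end{proof}

\subsection{Lower bounds for the height}

Assume that $2n\nmid k$. We follow the roots of elements of $Y_1=A\cap\exp\fy$ through the tower. We write $Y_1$ additively, as the lattice $D_k(\Z)\cap\fy$.

We have $\Rad G_i=G_i\cap\Rad G_{i+1}$ and $\pi(\Rad G_i)=1$. The torsion subgroup of $\Rad G_i$ meets $A$ trivially, so it is trivial by Lemma~\ref{lm:meet}. Hence roots are unique in $\Rad G_i$. Let $Y_i$ be the set of elements of $\Rad G_i$ which have a positive power in $Y_1$. It is an abelian group, and it embeds canonically in $\fy$. By Theorem~\ref{th:normal} and Lemma~\ref{lm:pi}, $G_{i+1}$ normalizes $Y_i$ and acts on it through $\pi$.

\begin{lm}\label{lm:roots}
$Y_{i+1}=\{y\in\fy:\ (1-g)y\in Y_i\text{ for all }g\in\GL_n(\Z)\}$.
\end{lm}

\begin{proof}
One inclusion follows from $[Y_{i+1},A]\le Y_{i+1}\cap G_i=Y_i$. For $y$ in the right-hand side, the formula
$$
\theta_y(g)=(y-\pi(g)y)\cdot g
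$$
defines an endomorphism of $G_i$, and $\theta_y\theta_{y'}=\theta_{y+y'}$. For $\theta\in G_{i+1}$ we have $\theta\theta_y\theta^{-1}=\theta_{\pi(\theta)y}$. So the $\theta_y$ form an abelian normal subgroup of $G_{i+1}$. If $y\in Y_1$, then $\theta_y$ is conjugation by $y$. Hence in general $\theta_y$ lies in $Y_{i+1}$ and corresponds to $y$.
\end{proof}

\begin{thq}\label{th:lower}
If $k$ and $n$ have the same $2$-adic valuation, then $\tau(n,d)\ge\log_2d-C_n$. If $k/n$ is an odd integer, then $\tau(n,d)\ge\omega$.
\end{thq}

\begin{proof}
Suppose that $z\in Y_1\setminus2Y_1$ satisfies $gz\equiv\det(g)z\pmod{2^jY_1}$ for all $g\in\GL_n(\Z)$. By Lemma~\ref{lm:roots} and induction, $z/2^i\in Y_{i+1}$ for $i\le j$. Let $\sigma$ have determinant $-1$. The operator $(1-\sigma)^{j-1}$ maps $Y_j$ into $Y_1$, and it maps $z/2^j$ to $z/2$ modulo $Y_1$. So $z/2^j\in Y_{j+1}\setminus Y_j$. This gives $G_j\ne G_{j+1}$, that is, $\tau(n,d)>j$.

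For the first statement take $z=\ad w$, with $w$ as in Lemma~\ref{lm:dickson} and $j=\lfloor\log_2(k/c_n)\rfloor$. Here $z\notin2Y_1$, since the free Lie algebra over $\F_2$ has trivial center.

For the second, let $k=mn$ with $m$ odd. A primitive vector of $Y_1\cap\fc$ works for all $j$, so we only need $\fc\cap\fy\ne0$. If $m\ge3$, then $\ad L_k$ contains invariants by Klyachko's theorem. If $m=1$, then $d\le h(n)$ by Lemma~\ref{lm:h}, so $\fc\subset\fy$.
\end{proof}

\subsection{Towers of height $\omega$}

\begin{thq}\label{th:omega}
If $k/n$ is an odd integer and $d\le h(n)$, then $\tau(n,d)=\omega$.
\end{thq}

\begin{proof}
By Theorem~\ref{th:lower} we have to show that $G_{\omega+1}=G_\omega$. Here $A=\Aut\Gamma$ and $N=U$, so $P$ has finite index in $A$. Let $C=\exp\fc$. By Lemma~\ref{lm:cent} we may identify $\hat A$ with its group of inner automorphisms. Put
$$
\Omega=\bE(A)(\Q)\cdot A\le\Aut\hat A .
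$$
This group contains $\hat A$, and its elements are determined by their restrictions to $A$. We need two further properties of it.

First, the kernel of $\Omega\to\Aut\hat P$ is $C$. Indeed, an element of the kernel is given by a cocycle of the finite group $\hat A/\hat P$ with values in the centralizer $C$ of $\hat P$. Since $C$ is a rational vector space, this cocycle is a coboundary.

Second, let $\Omega_u$ be the kernel of the action of $\Omega$ on the graded pieces of $\fu$. It is the group of rational points of a unipotent subgroup of $\bE(A)$. Hence $\Omega_u\hat A/\hat A\cong\Omega_u/U$ is torsion-free.

\emph{The tower embeds in $\Omega$.} Suppose that $G=G_\alpha$ is already embedded, and let $\theta\in\Aut G$. Its restriction to $P$ extends to $\hat P$. By the first property, $G\cap U$ consists exactly of the elements of $G$ which act on $\hat P$ as conjugation by an element of $U$. So $\theta$ preserves $G\cap U$.

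On each graded piece $D_j$, the map $\pi(\theta)^{-1}\theta$ commutes with $\Delta$. It therefore commutes with $\SL_n$, and hence with $\GL_n$. So for $a\in A$ the element $\theta(a)$ acts on all the $D_j$ as $\pi(\theta)\pi(a)\pi(\theta)^{-1}$. This means that $\theta(A)\le\Omega_u\hat A$. But $\theta(A)$ contains $P$ with finite index, so the second property gives $\theta(A)\le\hat A$.

Thus $\theta$ preserves $G\cap\hat A=(G\cap U)A$. Passing to the Malcev completion of $G\cap U$, we extend this restriction of $\theta$ to an element of $\Omega$. We get a homomorphism $G_{\alpha+1}\to\Omega$ which extends the embedding of $G$, and it is injective by Lemma~\ref{lm:meet}. At limit ordinals we take unions.

\emph{The group $G_\omega$ is complete.} Let $H=G_\omega\cap\bE(A)$, so that $G_\omega=HA$. The group $\rho(H)$ lies between $\rho(E(A))$ and $E\cap\rho(\bE(A))$. Both are arithmetic in $\rho(\bE(A))$, so $\rho(H)$ is finitely generated. Hence $G_\omega=\langle X\rangle(G_\omega\cap C)$ for some finite set $X$.

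Let $\theta\in G_{\omega+1}$. Choose a finite $i$ such that $G_i$ contains $X$, $\theta X\theta^{-1}$ and $\theta^{-1}X\theta$. Then $G_i=\langle X\rangle(G_i\cap C)$. Since $\fc\subset\fy$, Lemma~\ref{lm:pi} shows that $\theta$ acts on $C$ by the sign $\det\pi(\theta)$. So $\theta$ normalizes $G_i\cap C$, and hence $G_i$. It acts on $G_i$ as some element of $G_{i+1}$, and by Lemma~\ref{lm:meet} it is equal to that element.
\end{proof}

\subsection{Towers of height one}\label{sec:one}

Here we drop the assumption on the abelianization. Recall that $k\ge2$.

\begin{thq}\label{th:one}
The group $\Aut\Gamma$ is complete if and only if $k<n$.
\end{thq}

\begin{proof}
If $2n\mid k$, the center is nontrivial. If $k=n$, Theorem~\ref{th:lower} applies. In the remaining cases with $k>n$, lift the invariant of Lemma~\ref{lm:modp}(ii) to $z\in D_k(\Z)$. Then $\exp(z/2)$ normalizes $A$ and does not lie in $A$. By Lemma~\ref{lm:cent} it induces an outer automorphism.

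Now let $k<n$, so that $n\ge3$, $A=\Aut\Gamma$ and $\fn=\fu$. Put $A_j=A\cap\exp\fu_{\ge j}$. Let $\theta\in\Aut A$. After composing with an inner automorphism we may assume that $\pi(\theta)=1$. By Lemma~\ref{lm:pi}, $\theta$ preserves each $A_j$ and acts trivially on $A/A_1$, on $D_j$ for $j<k$, and on $\fy$.

On $D_k$ the map $\theta$ commutes with $\GL_n(\Z)$ and preserves $D_k(\Z)$. So it acts on $S$ by a sign $\varepsilon$. Lemma~\ref{lm:trace} gives
$$
\frac{\varepsilon-1}{(n-1)\,k!}\,s_0=\theta(\delta_0)-\delta_0\in D_k(\Z).
$$
The word $x_1\cdots x_kx_n$ has coefficient $1$ in $s_0(x_n)$, and $(n-1)\,k!\ge4$. Hence $\varepsilon=1$, and $\theta$ is trivial on $D_k=S+\fy$ as well.

Suppose that $\theta$ is trivial on $A/A_j$, where $1\le j\le k$. Then $a\mapsto\theta(a)a^{-1}$ defines a cocycle of $A/A_j$ with values in $A_j/A_{j+1}=D_j(\Z)$. Its restriction to $A_1/A_j$ is an equivariant homomorphism. This homomorphism is zero, because $D_i$ and $D_j$ have no common $\sll_n$-constituent when $0<j-i<n$. So the cocycle comes from $\GL_n(\Z)$.

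For $n\ge3$, the first cohomology of $\SL_n(\Z)$ with coefficients in any finite dimensional representation over $\Q$ vanishes~\cite[\S16]{BMS}. The same therefore holds for $\GL_n(\Z)$, and our cocycle is the coboundary of some $y\in D_j$. The class of $y$ in $D_j/D_j(\Z)$ is invariant, so it is zero by Lemma~\ref{lm:modp}(i). After composing $\theta$ with conjugation by an element of $A_j$, we may thus assume that it is trivial on $A/A_{j+1}$. This does not change its action on the graded pieces. By induction, $\theta$ is inner.
\end{proof}

Theorem~\ref{th:one}, together with~\cite{DF}, gives part (a) of the Main Theorem. Parts (b) and (d) follow from Theorem~\ref{th:finite} and Lemma~\ref{lm:normal}. Part (c) follows from Theorems~\ref{th:lower} and~\ref{th:omega} and Lemma~\ref{lm:h}. The bound in (e) is Theorem~\ref{th:lower}. If $n$ is not a power of $2$, there are arbitrarily large $k$ which have the same $2$-adic valuation as $n$ and are not divisible by $n$. For these the height is finite by (b), which completes the proof of (e).

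\end{document}
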